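\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bQp}{\overline{\mathbb{Q}}_p}
\newcommand{\II}{\mathbf{I}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OK}{\mathscr{O}_K}
\newcommand{\pig}{\pi_1^{\mathrm{geo}}}
\newcommand{\pia}{\pi_1^{\mathrm{arith}}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
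\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\title[Drinfeld's lemma for subgroups of partial Frobenius operators]{Drinfeld's lemma for isocrystals and subgroups of partial Frobenius operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all groups of partial Frobenius operators for which the Tannakian form of Drinfeld's lemma holds for isocrystals on products of arbitrary geometrically connected varieties over a finite field. The answers for convergent and overconvergent isocrystals are different. In the overconvergent case, one operator is enough for any number of factors.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the hypothesis in the main theorem of Kedlaya and Xu \cite{KX} is needed. We remove its smoothness assumption, and we find exactly how much Frobenius structure it requires.

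\begin{secnumber}
Let $X_1,\dots,X_n$ be geometrically connected varieties over $k=\mathbb{F}_q$, and let $X$ be their product. The partial Frobenius $F_i\colon X\to X$ is the $q$-th power Frobenius on $X_i$ and the identity on the other factors. By Drinfeld's lemma, the product of the groups $\pi_1(X_i)$ classifies finite \'etale covers of $X$ with commuting lifts of the $F_i$ whose composite is the Frobenius.

Kedlaya and Xu prove an analogue for isocrystals $\sE$ on $X$ with $n$ commuting isomorphisms $F_i^*\sE\simeq\sE$. The Tannakian group of such objects is the product of the Tannakian groups of $F$-isocrystals on the $X_i$. They show this for overconvergent isocrystals, and for convergent isocrystals when the $X_i$ are smooth. In the overconvergent case they also obtain a version for geometric fundamental groups.
\end{secnumber}

\begin{secnumber}
Write $\II(X)$ for the category of either convergent or overconvergent isocrystals on $X$ with coefficients in $\bQp$. No Frobenius structure is assumed. The functors $F_i^*$ are equivalences, so $\ZZ^n$ acts on $\II(X)$ by $F^{a*}:=\prod_i(F_i^*)^{a_i}$.

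For a subgroup $\Lambda\subset\ZZ^n$, let $\Lambda\text{-}\II(X)$ be the category of $\Lambda$-equivariant objects. Let $\II(X,\Lambda)\subset\II(X)$ consist of the subquotients of their underlying isocrystals. We denote the Tannakian groups of these two categories at a point of $X(\overline k)$ by $\pia(X,\Lambda)$ and $\pig(X,\Lambda)$. The first of them maps onto the pro-algebraic completion $\Lambda^{\alg}$ of $\Lambda$.

Let $\ell_i\colon\Lambda\to\ZZ$ be the $i$-th coordinate and $\Lambda_i$ its image. We call $\Lambda$ \emph{separating} if, for all $i\neq j$,
\[
\ell_i\neq\ell_j\quad\text{(overconvergent case)},\qquad
\ell_i\notin\QQ_{>0}\cdot\ell_j\quad\text{(convergent case)}.
\]
\end{secnumber}

\begin{theorem}\label{t:main}
\textnormal{(i)} Suppose that $\Lambda$ is separating. For all geometrically connected $k$-varieties $X_i$, the projections induce isomorphisms
\begin{align*}
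\pig(X,\Lambda)&\xrightarrow{\sim}\prod_{i=1}^n\pig(X_i,\Lambda_i),\\
\pia(X,\Lambda)&\xrightarrow{\sim}\Lambda^{\alg}\times_{\prod_i\Lambda_i^{\alg}}\prod_{i=1}^n\pia(X_i,\Lambda_i).
\end{align*}

\textnormal{(ii)} If $\Lambda$ is not separating, neither map is injective for $X_1=\dots=X_n=\Aff^1$.
\end{theorem}

\begin{secnumber}
Here are three special cases.
\begin{itemize}
\item For $\Lambda=\ZZ^n$ we recover the isomorphisms of \cite{KX}. In the convergent case we also obtain them for singular varieties and for geometric fundamental groups.
\item For $\Lambda=\ZZ^{n-1}\times0$ the last factor carries no Frobenius structure. It contributes the Tannakian group of \emph{all} isocrystals on $X_n$.
\item In the overconvergent case, $\Lambda=\ZZ a$ is separating as soon as the $a_i$ are distinct. Thus a single isomorphism $F^{a*}\sE\simeq\sE$ suffices for every $n$. In the convergent case, a separating cyclic group exists only for $n\le3$.
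\end{itemize}

Say that $\sE$ \emph{splits along} $I\subset\{1,\dots,n\}$ if it is a subquotient of the external product of an object on $X_I:=\prod_{i\in I}X_i$ and an object on $X_{I^c}$. Most of the paper is spent on the following statement, from which Theorem \ref{t:main}(i) follows formally.
\end{secnumber}

\begin{theorem}\label{t:split}
Let $\sE\in\II(X)$ and $a\in\ZZ^n$ satisfy $F^{a*}\sE\simeq\sE$.

\textnormal{(i)} In the overconvergent case, $\sE$ splits along $\{i: a_i=c\}$ for every $c\in\ZZ$.

\textnormal{(ii)} In the convergent case, $\sE$ splits along $\{i: a_i>0\}$.
\end{theorem}

\begin{secnumber}
The paper is organized as follows. In \S\ref{s:split} we reduce Theorem \ref{t:split} to the decay of the Taylor coefficients of one formal horizontal section on an affine space. The overconvergent case is treated in \S\ref{s:over}, by estimates for Dwork's operators $\psi$.

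The convergent case occupies \S\ref{s:conv}. There we show that every polar divisor of the generic slope decomposition comes from one of the two factors. We deduce that the normalized Taylor coefficients lie in a compact set. Theorem \ref{t:main} is proved in \S\ref{s:tannaka}.
\end{secnumber}

\begin{secnumber}
We now compare with earlier work. Besides \cite{KX}, the closest paper is Kedlaya's \cite{Ked24}, which treats $\Lambda=\ZZ^n$ for smooth schemes over arbitrary perfect fields; we work only over finite fields. Both papers use that $\Lambda$ contains $(1,\dots,1)$, so that the objects are $F$-isocrystals on $X$. This gives access to holonomic arithmetic $\mathscr D$-modules and, through unit-root objects, to the \'etale form of Drinfeld's lemma. Neither tool is available for general $\Lambda$, and we use neither. For \'etale covers one partial Frobenius can always be dropped, because the total Frobenius acts trivially (see for instance \cite[\S4]{Zh}). It does not act trivially on isocrystals.

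K\"unneth formulas without Frobenius structures were proved under smoothness and properness assumptions by Lazda--P\'al \cite{LP}, Di Proietto--Tonini--Zhang \cite{DTZ} and D'Addezio \cite{DA}. Like \cite{KX,DA}, we look for a subobject pulled back from one factor, as suggested by the criterion of Esnault--Hai--Sun \cite{EHS}. The reduction to affine space by finite \'etale maps is a method of Kedlaya \cite{Ked04,Ked05}. The use of $\psi$ to improve convergence is due to Dwork. The Hasse invariant argument of \S\ref{ss:poles} is modelled on the constructions of unit-root subcrystals by Dwork and Katz \cite{Katz}.
\end{secnumber}

\textbf{Notations}: A variety is a separated $k$-scheme of finite type. Let $K\subset\bQp$ be a finite extension of $\QQ_p$ with residue field $k$, ring of integers $\OK$ and uniformizer $\varpi$. A bar denotes reduction modulo $\varpi$. The category $\II(X)$ is the colimit of the corresponding categories over the finite extensions of $K$. We may therefore enlarge $K$ and $k$, replacing each $F_i$ by the appropriate power. For a multi-index $m$, we write $|m|$ for the sum of its entries. The letter $C$ denotes constants which may change from line to line.

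\section{Split isocrystals}\label{s:split}

\subsection{Generalities on split objects}

\begin{secnumber}\label{sss:facts}
We use the following known facts, for both versions of $\II$.
\begin{itemize}
\item[(a)] If $X$ is geometrically connected, $\II(X)$ is Tannakian, and the fiber at any point of $X(\overline k)$ is a fiber functor. For $f$ finite \'etale, $f_*$ commutes with base change and $f^*f_*\to\mathrm{id}$ is surjective \cite[\S1]{Cr92}.
\item[(b)] Isocrystals and their morphisms descend along Zariski coverings and proper surjections \cite[Theorem 4.6]{Ogus}, \cite[Theorem 5.1]{Laz}. This is why the $F_i^*$ are equivalences.
\item[(c)] Let $R$ be $K\langle x_1,\dots,x_d\rangle$ in the convergent case and $K\langle x_1,\dots,x_d\rangle^\dagger$ in the overconvergent case. Isocrystals on $\Aff^d$ over $K$ form a full subcategory, stable under subquotients, of the category of finite $R$-modules with integrable connection \cite{Ber}. These modules are projective, hence free \cite[\S6]{Ked04}.
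\end{itemize}
\end{secnumber}

\begin{secnumber}\label{sss:split}
Let $X=\prod X_i$ be as in the introduction, and fix $x\in X(\overline k)$. Let $G$, $G_i$, $G_I$ be the Tannakian groups of $\II(X)$, $\II(X_i)$, $\II(X_I)$. The slices through $x$ give homomorphisms $G_i\to G$, which show that $G\to\prod G_i$ is faithfully flat. We call $\sE$ \emph{split} if $G$ acts on $\sE_x$ through $\prod G_i$. Equivalently, $\sE$ is a subquotient of some $\boxtimes_i\sE_i$.

If $\sE$ splits along $I$, then $G$ acts through $G_I\times G_{I^c}$, and the two factors act as they do on the restrictions of $\sE$ to the two slices. If these restrictions are split, so is $\sE$. A splitting along $J$ restricts to a splitting along $I\cap J$ on the slice $X_I$. By induction, $\sE$ is split as soon as any two indices are separated by a subset along which $\sE$ splits.

By a \emph{covering} of a variety $X$ we mean a finite Zariski covering $\{X_\alpha\}$, with geometrically connected members, of a variety which is proper and surjective over $X$.
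\end{secnumber}

\begin{lemma}\label{l:local}
Let $X,Y$ be geometrically connected, and let $\{X_\alpha\}$ be a covering of $X$. If $\sE\in\II(X\times Y)$ becomes split on every $X_\alpha\times Y$, then $\sE$ is split.
\end{lemma}

\begin{proof}
Enlarge $k$ so that $Y$ has a rational point $y$ and the connected components of the $X_\alpha\times_XX_\beta$ are geometrically connected. Put $\sE_y:=\sE|_{X\times y}$ and $\sH:=(p_X^*\sE_y)^\vee\otimes\sE$.

Let $T$ be one of the $X_\alpha$ or one of these components. Then $\sH|_{T\times Y}$ is split. Its invariants under the group of $T$ form its largest subobject $p_Y^*\sN_T$ pulled back from $Y$, and $(\sN_T)_y=\mathrm H^0(T\times y,\sH)$. Since $p_Y^*$ is fully faithful, $\sN_T$ is contravariant in $T$.

Let $\sN$ be the equalizer of the two maps $\bigoplus_\alpha\sN_{X_\alpha}\rightrightarrows\bigoplus_T\sN_T$, where $T$ runs over the components above. By \ref{sss:facts}(b) we get a morphism $p_Y^*\sN\to\sH$ on $X\times Y$. The identity of $\sE_y$ defines an element of $\sN_y$. Hence the induced morphism $\sE_y\boxtimes\sN\to\sE$ is surjective on $X\times y$, and therefore surjective.
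\end{proof}

\subsection{Reduction to a statement about formal solutions}

\begin{secnumber}\label{sss:setup}
Consider $\Aff^d\times\Aff^{d'}$ with coordinates $t=(t_i)$ and $y=(y_j)$. Let $A$, $B$, $R$ be the rings of \ref{sss:facts}(c) in the variables $t$, $y$ and $(t,y)$ respectively. Give $t_i$ a weight $a_i\in\ZZ$ and $y_j$ a weight $b_j\in\ZZ$. Define a $K$-linear substitution $\tau$, on series with fractional exponents, by
\[
\tau(t_i)=t_i^{q^{a_i}},\qquad \tau(y_j)=y_j^{q^{b_j}}.
\]
Write $\tau=\varphi_-^{-1}\varphi_+$, where $\varphi_+$ moves only the variables of positive weight and $\varphi_-$ only those of negative weight. Both are endomorphisms of $R$.

Let $M=R^r$ be an isocrystal with an isomorphism $\varphi_+^*M\simeq\varphi_-^*M$, given by a matrix $\Phi'\in\GL_r(R)$. Put $\Phi:=\varphi_-^{-1}(\Phi')$. Then $w\mapsto\Phi\tau(w)$ preserves the horizontal sections in $K[[t,y]]^r$.

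Let $\xi\in A^r$ be a horizontal section of $M|_{y=0}$ with $\Phi(t,0)\tau(\xi)=\xi$. It extends uniquely to a horizontal section $v\in A[[y]]^r$, and
\[
v=\Phi\tau(v).
\]
Write $v=\sum_mv_m(y)t^m$, and let $P\subset K[[y]]$ be the $B$-module generated by the entries of $v_0$. It is a quotient of $(M|_{t=0})^\vee$ as a module with connection, so it is an isocrystal on $\Aff^{d'}$. Fix a basis $g$ of $P$, written as a column.

Let $W$ be a formal fundamental matrix of $M$. The matrix $U:=W\cdot W(0,y)^{-1}$ solves the differential equations in $t$ with $U(0,y)=1$. Hence $U\in\GL_r(B[[t]])$. As $v=Uv_0$, we can write uniquely
\[
v=ug,\qquad u=\sum_mu_mt^m,
\]
where the $u_m$ are matrices over $B$.
\end{secnumber}

\begin{prop}\label{p:key}
The matrix $u$ has entries in $R$ in each of the following cases.
\begin{itemize}
\item[(a)] The overconvergent case, with all $a_i\neq0$ and all $b_j=0$.
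\item[(b)] The overconvergent case, with $b_j<0<a_i$ for all $i,j$, or with $0<b_j<a_i$ for all $i,j$.
\item[(c)] The convergent case, with $b_j\le0<a_i$ for all $i,j$, after possibly enlarging $k$, replacing $\tau$ by a power and moving the origin of $\Aff^d$.
\end{itemize}
\end{prop}

The proof occupies \S\S\ref{s:over}--\ref{s:conv}.

\begin{secnumber}
\textit{Proof of Theorem \ref{t:split}.}
Suppose that the weights $(a_i)_{i\in I}$ and $(a_j)_{j\notin I}$ are as in one of the cases of Proposition \ref{p:key}. We show that $\sE$ splits along $I$.

By alterations \cite{dJ} and \cite[Theorem 2]{Ked05}, after enlarging $k$ each $X_i$ has a covering by varieties which are finite \'etale over affine spaces. Applying Lemma \ref{l:local} to $X_I$ and to $X_{I^c}$, we may assume that there are finite \'etale maps $f_i\colon X_i\to\Aff^{d_i}$. Put $f:=\prod f_i$. The functor $f_*$ commutes with the $F_i^*$, and $\sE$ is a quotient of $f^*f_*\sE$. So we may assume that $X_I=\Aff^d$ and $X_{I^c}=\Aff^{d'}$, and that all data are defined over $K$.

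Put $\sE_0:=\sE|_{y=0}$. Apply the proposition to $M:=(\sE_0^\vee\boxtimes1)\otimes\sE$ and $\xi:=\mathrm{id}_{\sE_0}$. The map $R\otimes_BP\to K[[t,y]]$ is injective and commutes with derivations. Hence $v$ is a horizontal section of $M\otimes_BP$, that is, a morphism $\sE_0\boxtimes P^\vee\to\sE$. Evaluation at $y=0$ is an element of the fiber of $P^\vee$ at the origin, and it is sent to $v(t,0)=\xi$. The morphism is therefore surjective on $y=0$, hence surjective. So $\sE$ splits along $I$.

Case (c) now gives (ii). For (i), group together the factors of equal weight, so that the $a_i$ are distinct. We prove by induction on $n$ that $\sE$ is split. Let $n\ge2$. After possibly replacing $a$ by $-a$, case (a) or (b) applies to some nonempty proper subset $I$. The restrictions of $\sE$ to the two slices are invariant under multiples of the corresponding parts of $a$. They are split by induction, and we conclude by \ref{sss:split}. \hfill\qed
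\end{secnumber}

\begin{secnumber}\label{sss:identities}
We record two identities, assuming all $a_i>0$. Put $\Phi_N:=\Phi\,\tau(\Phi)\cdots\tau^{N-1}(\Phi)$; we use the same notation for other matrices and for scalars. From $\Phi\tau(W)=W\Phi(0,0)$, for $W$ normalized by $W(0,0)=1$, we get
\begin{equation}\label{eq:U}
\Phi_N\,\tau^N(U)=U\,\Phi_N(0,y).
\end{equation}
Let $I_N$ be the ideal generated by the $\tau^N(t_i)$. Then $\tau^N(U)\equiv1$ modulo $I_N$.

Since $v_0=\Phi(0,y)\tau(v_0)$, the sets $\varphi_+(P)$ and $\varphi_-(P)$ span the same $B$-module. Both $\varphi_+(g)$ and $\varphi_-(g)$ are bases of it, because $B$ and $K[[y]]$ are free over their images under $\varphi_\pm$ on the same monomials. So $\varphi_+(g)=\Gamma'\varphi_-(g)$ with $\Gamma'$ invertible over $B$. Putting $\Gamma:=\varphi_-^{-1}(\Gamma')$, we obtain
\begin{equation}\label{eq:u}
u=\Phi\,\tau(u)\,\Gamma.
\end{equation}
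\end{secnumber}

\section{Drinfeld's lemma for overconvergent isocrystals}\label{s:over}

Fix $\rho>1$ such that the finitely many overconvergent series under consideration converge on the closed polydisc of radius $\rho$. For a tuple $s$ of numbers in $[0,1]$, let $|\cdot|_s$ be the Gauss norm of polyradius $(\rho^{s_j})$. A single number stands for a constant tuple.

The usual Cauchy estimates for the differential equations in $y$ and in $t$ give two facts. First, $v$ converges on $\{|t|\le\rho,\ |y|\le\varepsilon\}$ for some $0<\varepsilon<1$. Second, $|u_m|_1\le C^{|m|+1}$. Since $|u_m|_s\le|u_m|_0^{1-s}|u_m|_1^{s}$, it is enough to prove that $|u_m|_0$ decays exponentially in $|m|$.

\subsection{Splitting off the variables of weight zero}

In case (a), write $t=(t',t'')$, where $t'$ has positive weights and $t''$ has negative weights.

\begin{lemma}\label{l:contraction}
If $u(0,t'',y)$ is overconvergent, then so is $u$.
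\end{lemma}

\begin{proof}
In this proof we expand in $t'$ only, as $u=\sum u_m(t'',y)t'^m$. By the hypothesis and the equations in $t'$, we again have $|u_m|_1\le C^{|m|+1}$. So it suffices to show that $|u_m|_0$ decays exponentially.

Let $\cB_1$ be the space of series $cg$, where $c$ is a row vector converging on $\{|t''|\le1,\ |y|\le\rho\}$. The series determines $c$, and the Gauss norm of $c$ makes $\cB_1$ a Banach space. It embeds continuously in the Banach space $\cB_2$ of series converging on $\{|t''|\le1,\ |y|\le\varepsilon\}$. The map $\varphi_-$ is isometric on both.

Let $\psi$ be the left inverse of $\varphi_+$ which kills the monomials outside its image. The operator $\Theta:=\psi\circ\Phi'^{-1}\circ\varphi_-$ acts on $\cB_i\langle t'/\rho\rangle^r$ for $i=1,2$, and $\Theta v=v$. If $w$ has norm at most $1$, the coefficient of $t'^m$ in $\Theta w$ has norm at most $C\rho^{-2|m|}$. Let $\Theta_{>N}$ be $\Theta$ followed by deleting the terms of degree $\le N$ in $t'$. For $N$ large, it has norm $<1$ on both spaces.

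We have $v=v_{\le N}+\Theta_{>N}v$ in $\cB_2\langle t'/\rho\rangle^r$, and the truncation $v_{\le N}$ has coefficients in $\cB_1^r$. Hence $v=\sum_{i\ge0}\Theta_{>N}^i\,v_{\le N}$ lies in $\cB_1\langle t'/\rho\rangle^r$. Thus $|u_m|_0\le C\rho^{-|m|}$.
\end{proof}

\begin{secnumber}
\textit{Proof of Proposition \ref{p:key}(a).}
Apply the lemma to $M|_{t'=0}$ and $\tau^{-1}$. There are then no variables of negative weight, so the hypothesis is automatic. We find that $u(0,t'',y)$ is overconvergent. Now apply the lemma to $M$ and $\tau$. \hfill\qed
\end{secnumber}

\subsection{Separating variables of nonzero weights}

\begin{secnumber}
We are in case (b). Put $a:=\min a_i$, $b:=\max|b_j|$ and $Q_j:=q^{|b_j|}$. Let $\varphi$ be the substitution $y_j\mapsto y_j^{Q_j}$. Define operators $\psi_c$ on $K[[y]]$ by
\[
f=\sum_cy^c\varphi(\psi_cf),\qquad 0\le c_j<Q_j.
\]
For $f\in P$, let $\|f\|_s$ be the norm $|\cdot|_s$ of its coordinates in the basis $g$. The $b_j$ have the same sign, so $\varphi(g)=\Gamma'^{\pm1}g$. Hence the $\psi_c$ preserve $P$, and
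\begin{equation}\label{eq:psi}
\|f\|_0\le C\max_c\|\psi_cf\|_0,\qquad \|\psi_cf\|_s\le C\|f\|_{s/Q},
\end{equation}
where $s/Q:=(s_j/Q_j)$.

We also need a case of Ehrling's inequality. For each $\eta>0$ there exist $n_\eta$ and $C_\eta$ such that every $f=\sum f_\nu y^\nu\in P$ satisfies
\begin{equation}\label{eq:ehrling}
\|f\|_{1/2}\le\max\Bigl(\eta\|f\|_1,\ C_\eta\max_{|\nu|\le n_\eta}|f_\nu|\Bigr).
\end{equation}
Otherwise there is a sequence, bounded for $\|\cdot\|_1$ and with $\|\cdot\|_{1/2}\ge1$, each of whose Taylor coefficients tends to $0$. As $K$ is locally compact, a subsequence converges for $\|\cdot\|_{1/2}$. Its limit is a nonzero element of $P\subset K[[y]]$ with vanishing Taylor coefficients, which is absurd.
\end{secnumber}

\begin{lemma}\label{l:rapid}
For every $\lambda>0$ we have $|u_m|_0=O(|m|^{-\lambda})$.
\end{lemma}

\begin{proof}
For $m\neq0$, define $N$ by $q^{a(N-1)}\le|m|<q^{aN}$. By \eqref{eq:U}, the coefficient of $t^m$ in $U$ equals its coefficient in $\Phi_N\Phi_N(0,y)^{-1}$. Bound each factor of this product, with radius $1$ in $t$. This gives
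\[
\|v_m\|_{1/Q^{N'}}\le C^N,\qquad\text{where }N':=\begin{cases}N&\text{if the $b_j$ are positive,}\\0&\text{if the $b_j$ are negative.}\end{cases}
\]
Let $\kappa_i$ be the maximum of $\|f\|_1$ over all $f$ obtained from an entry of $v_m$ by applying $i$ operators $\psi_c$. By \eqref{eq:psi}, we have $\kappa_{N'}\le C^N$, and $|u_m|_0\le C^i\kappa_i$ for all $i$.

Choose $\gamma>0$ with $b(1+\gamma)<a$ in the positive case, and with $b\gamma<a$ in the negative case. Put $l:=N'+\lfloor\gamma N\rfloor$, so that $q^{bl}=o(|m|)$.

Fix a small $\eta$, and let $f$ be one of the series defining $\kappa_i$, with $N'\le i<l$. A coefficient of $f$ in degree $\le n_\eta$ is a coefficient of $v_m$ in degree at most $q^{bl}(n_\eta+d')$. By the convergence of $v$, its norm is at most $C\rho^{-|m|}\varepsilon^{-o(|m|)}$. So \eqref{eq:psi} and \eqref{eq:ehrling} give, for $|m|$ large,
\[
\kappa_{i+1}\le\max\bigl(C\eta\,\kappa_i,\ \rho^{-|m|/2}\bigr).
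\]
Here $C$ does not depend on $\eta$, and we take $C\eta<1$. It follows that
\[
|u_m|_0\le C^N\max\bigl(\eta^{\lfloor\gamma N\rfloor},\ \rho^{-|m|/2}\bigr),
\]
again with $C$ independent of $\eta$. Since $N$ is comparable to $\log|m|$ and $\eta$ is arbitrarily small, the lemma follows.
\end{proof}

\begin{secnumber}
\textit{Proof of Proposition \ref{p:key}(b).}
Put $\omega(x):=\sup_{|m|\ge x}|u_m|_0$. Compare the coefficients of $\tau(t^m)$ in the identity $\tau(u)=\Phi^{-1}u\Gamma^{-1}$ given by \eqref{eq:u}. This monomial has degree at least $2|m|$, and $\tau$ preserves $|\cdot|_0$. Hence
\[
|u_m|_0\le C\max_{|m'|+|m''|\ge2|m|}\rho^{-|m'|}|u_{m''}|_0.
\]
In each term, $|m'|\ge|m|/2$ or $|m''|\ge3|m|/2$. So $\omega(x)\le C\max(\rho^{-x/2},\omega(3x/2))$. We iterate this inequality for $x\ge1$. By Lemma \ref{l:rapid}, $C^i\omega((3/2)^ix)$ tends to $0$, and therefore
\[
\omega(x)\le\sup_{i\ge0}C^{i+1}\rho^{-(3/2)^ix/2}=O(\rho^{-x/2}).
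\]
This is the required exponential decay. \hfill\qed
\end{secnumber}

\section{Drinfeld's lemma for convergent isocrystals}\label{s:conv}

In this section we are in case (c), so that $b_j\le0<a_i$.

\subsection{Generic slopes and degrees}

\begin{secnumber}
Adjoin to $\OK[t,y]$ all $p$-power roots of the variables of nonzero weight. The result is an increasing union of polynomial rings, and we call its elements \emph{generalized polynomials}. Let $\cR$ be its $\varpi$-adic completion, $\cO$ the completed localization of $\cR$ at $(\varpi)$, and $\cK:=\cO[1/p]$. Then $\cO$ is a complete discrete valuation ring, and $\tau$ is an automorphism of each of these rings. Let $\sigma$ be the operator $w\mapsto\Phi\tau(w)$ on $\cK^r$.

We recall the slope decomposition of difference modules \cite[\S14.4]{Ked22}. Let $E$ be a complete discretely valued field with an isometric automorphism $\tau$ fixing a uniformizer $z$, and let $\Phi\in\GL_r(E)$. After replacing $(\tau,\Phi)$ by some $(\tau^m,\Phi_m)$, there is $V\in\GL_r(E)$ with
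\begin{equation}\label{eq:slopes}
V^{-1}\Phi\,\tau(V)=\mathrm{diag}\bigl(z^\mu\Psi^{(\mu)}\bigr)_{\mu\in\ZZ},
\end{equation}
where each $\Psi^{(\mu)}$ is invertible over the valuation ring. The resulting decomposition of $E^r$ is unique and compatible with tensor products. We apply this to $\cK$ and $\varpi$, and denote the projectors by $e_\mu$.
\end{secnumber}

\begin{secnumber}
Fix $j$, and let $L$ be the field defined like $\cK$ with the variable $y_j$ omitted. Expansion at $y_j=\infty$ embeds $\cK$ equivariantly in a complete discretely valued field $\cK_j$. Its elements are the series $\sum c_\nu y_j^\nu$ with bounded $c_\nu\in L$ whose exponents, modulo each power of $\varpi$, are bounded above and have bounded $p$-power denominators. If $b_j=0$ we allow only integer exponents.

A sequence in $\cK_j$ has \emph{bounded degree} if it is bounded and its coefficients $c_\nu$ tend to $0$ as $\nu\to+\infty$, uniformly along the sequence. A sequence in $\cK$ has bounded degree if this holds for every $j$. Such sequences form a ring. It contains the constant sequences and, because $b_j\le0$, the sequences $(\tau^Nf)_{N\ge0}$.
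\end{secnumber}

\begin{lemma}\label{l:degree}
For each $\mu$, the sequence $(\varpi^{-\mu N}e_\mu\Phi_N)_{N\ge0}$ has bounded degree.
\end{lemma}

\begin{proof}
Fix $j$ and put $\Psi:=\Psi^{(\mu)}$. It suffices to treat the sequence $(\Psi_N)$ over $\cK_j$. We are free to change basis and to replace $\tau$ by a power.

Suppose $b_j<0$. If $\Psi$ has degree at most $\delta\ge0$ in $y_j$ modulo $\varpi^c$, then $\Psi_N$ has degree at most $\delta\sum_{i\ge0}q^{ib_j}$ modulo $\varpi^c$. This settles that case.

Suppose $b_j=0$. Apply \eqref{eq:slopes} over the residue field $\overline L((1/y_j))$ of $\cK_j$. We may then assume that $\overline\Psi$ is block diagonal, with blocks in $y_j^\nu\GL(\overline L[[1/y_j]])$ for distinct integers $\nu$. On the off-diagonal block $(\nu,\nu')$, the bijection $Y\mapsto\overline\Psi\tau(Y)\overline\Psi{}^{-1}$ shifts degrees by $\nu-\nu'\ne0$. Its difference with the identity is therefore bijective. By successive approximation, a change of basis congruent to $1$ modulo $\varpi$ makes $\Psi$ itself block diagonal.

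The derivation $\theta:=y_j\,\partial/\partial y_j$ commutes with $\tau$. Let $H$ be the matrix of $\nabla(\theta)$ in our basis of $M\otimes\cK_j$, so that $\theta\Phi+H\Phi=\Phi\tau(H)$. Take a diagonal block of this identity, divide by the block of $\Phi$, and take the trace. If $f$ is the determinant of the block of $\Psi$ of index $\nu$, we find
\[
\theta f/f\in(\tau-1)\cK_j.
\]

Write $f=c\,y_j^{\deg\overline f}(1+f_1)(1+\varpi f_2)$, with $c\in L^\times$, with $f_1,f_2$ integral, and with $f_1$ involving only negative powers of $y_j$. The series $\log(1+\varpi f_2)$ converges, so the constant term of $\theta f/f$ is the integer $\deg\overline f$. Expanding at infinity and taking the constant term, in one variable after another, defines a $\tau$-invariant $K$-linear map $\cK_j\to K$ which sends $1$ to $1$. Applying it, we get $\deg\overline f=0$, that is, $\nu=0$.

Thus $\Psi=\Psi'+\varpi\Psi''$, where $\Psi',\Psi''$ are integral and $\Psi'$ has degree $\le0$. Modulo $\varpi^c$, each term in the expansion of $\Psi_N$ has fewer than $c$ factors coming from $\Psi''$. This bounds the degree independently of $N$.
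\end{proof}

\subsection{Poles of the slope projectors}\label{ss:poles}

\begin{secnumber}
For a prime divisor $Z$ of $\Aff^{d+d'}_k$, let $\cO_Z\subset\cO$ be the $\varpi$-adic completion of the local ring of $\cR$ at the generic point of $Z$. Then $\cO_Z/\varpi$ is a valuation ring of the field $\cO/\varpi$. Define $\tau Z$ by $\tau(\cO_Z)=\cO_{\tau Z}$.

Call $Z$ \emph{mixed} if its equation $f$ involves some $t_i$ and some $y_j$. A mixed divisor has an infinite orbit. Indeed, if $\tau^NZ=Z$, then $\tau^Nf$ is a constant times a rational power of $f$. Comparing degrees in $t_i$ and $y_j$ gives $q^{Na_i}=q^{Nb_j}$, so $N=0$.

Let $\cS\subset\cO$ be the completed localization of $\cR$ at the products $f(t)f'(y)$ of polynomials over $\OK$ with $\overline f(0)\neq0$ and $\overline{f'}\neq0$. Let $\mathcal Z$ consist of the mixed divisors and the divisors $f(t)=0$ with $f(0)=0$. This set is stable under $\tau$. By induction on the power of $\varpi$, we have $\cS=\bigcap_{Z\in\mathcal Z}\cO_Z$.
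\end{secnumber}

\begin{prop}\label{p:poles}
After enlarging $k$, replacing $\tau$ by a power and moving the origin of $\Aff^d$, all the $e_\mu$ have entries in $\cS[1/p]$.
\end{prop}

\begin{secnumber}\label{sss:hasse}
Let $e$ be a projector of rank $s\ge1$. For any matrix $Y$, the scalar $\Tr(eY)$ is the trace of $\wedge^se$ composed with the derivation action of $Y$ on the $s$-th exterior power. So the entries of $e$ are $\ZZ$-linear combinations of those of $\wedge^se$. Apply this to the projectors $\sum_{\nu\le\mu}e_\nu$, and rescale the Frobenius matrices by powers of $\varpi$. It then suffices to treat $e:=e_0$, for finitely many $M$ at once, under the following hypothesis: \emph{the least slope is $0$ and has multiplicity one}. We assume this for the rest of the subsection. In particular the $\Phi_N$ are bounded.

Put $\cL:=V\cO^r$, with $V$ as in \eqref{eq:slopes}. Then $\sigma\cL\subset\cL$ and $\sigma(1-e)\cL\subset\varpi\cL$. Write $e=\alpha\beta$, where the column $\alpha$ generates $e\cL$ and the row $\beta$ satisfies $\beta\alpha=1$. There is $h\in\cO^\times$ with
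\[
\sigma\alpha=h\alpha,\qquad \beta(\sigma w)=h\,\tau(\beta w),\qquad h_N=\beta\,\Phi_N\,\tau^N(\alpha).
\]

Put $\cL_Z:=\cL\cap\cO_Z[1/p]^r$, so that $\sigma\cL_Z\subset\cL_{\tau Z}$. Approximating $V$ shows that $\cL$ has a basis defined over the fraction field of one of our polynomial rings $D$. The finite $D$-module $\cL\cap D[1/p]^r$ is reflexive. Hence it is free over the local ring of $D$ at $Z$, which is regular of dimension two. A basis of this localization is an $\cO$-basis of $\cL$ and an $\cO_Z$-basis of $\cL_Z$.

In particular, the fractional ideals $\overline\beta(\cL_Z)$ are generated by one finite set independent of $Z$. We rescale $\alpha$ and $\beta$ by a lift of its greatest common divisor, so that
\[
\overline\beta(\cL_Z)=\cO_Z/\varpi\quad\text{for all }Z.
\]
Then $\overline h$ lies in every $\cO_Z/\varpi$, so $\overline h\in\cR/\varpi$. It plays the role of a Hasse invariant.
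\end{secnumber}

\begin{lemma}\label{l:regular}
If $\overline h$ vanishes on no member of the orbit of $Z$, then $e$ has entries in $\cO_Z[1/p]$.
\end{lemma}

\begin{proof}
Let $w\in\cL_Z$ and $N\ge1$. Choose $w'\in\cL_{\tau^{-N}Z}$ with $\overline\beta(w')=1$, and put $\alpha':=\sigma^Nw'\in\cL_Z$. Modulo $\varpi^N\cL$, the vector $\alpha'$ generates $e\cL$. So for some $c\in\cO$,
\[
ew\equiv c\,\alpha',\qquad \sigma^Nw\equiv\tau^N(c)\,\sigma^N\alpha'\pmod{\varpi^N\cL}.
\]
Both $\sigma^Nw$ and $\sigma^N\alpha'$ lie in $\cL_{\tau^NZ}$. The element $\overline\beta(\sigma^N\alpha')=\overline h_{2N}$ is a unit along $\tau^NZ$, so $\sigma^N\alpha'$ has a unit coordinate in a basis of $\cL_{\tau^NZ}$. Comparing this coordinate gives $c\in\cO_Z+\varpi^N\cO$. Thus $ew\in\cL_Z+\varpi^N\cL$ for all $N$, and so $ew\in\cL_Z$.
\end{proof}

\begin{lemma}\label{l:mixed}
If $\overline h(0,y)\neq0$, then $\overline h$ vanishes on no mixed divisor.
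\end{lemma}

\begin{proof}
Consider the $t$-adically convergent product
\[
\Pi:=\prod_{i\ge0}\tau^i\bigl(\overline h/\overline h(0,y)\bigr)=\lim_N\ \overline h_N/\overline h_N(0,y).
\]
It lies in $k(y)^{\perf}[[t^{1/p^s}]]$ for some $s$. We first show that it is a rational function of roots of $y$.

(i) Choose a generalized polynomial $\Delta$, with $\overline\Delta\neq0$, such that $\Delta\alpha$ and $\Delta\beta$ are very close to vectors $\alpha'$ and $\beta'$ of generalized polynomials over $K$. As the $\Phi_N$ are bounded, we can arrange that for all $N$,
\[
f^{(N)}:=\beta'\,\Phi_N\,\tau^N(\alpha')\equiv\Delta\,\tau^N(\Delta)\,h_N\pmod\varpi.
\]
Let $\delta(y)t^{m_0}$ be a term of $\overline\Delta$ with $m_0$ minimal for the coordinatewise order. Choose $c$ with $t^{m_0}\notin I_c$. By \eqref{eq:U},
\[
f^{(N)}=\beta'\,U\cdot\Phi_N(0,y)\,\tau^N(U^{-1}\alpha').
\]
Modulo $I_{N+c}$, the last factor involves a bounded number of monomials in $t$. The matrix $U$ has coefficients in $B$, and $\beta'$ is a fixed finite sum. So the $t$-coefficients of $f^{(N)}$ modulo $I_{N+c}$ lie in a $B$-module with a bounded number of generators. A linear relation over $B$ can be scaled so that its reduction is nontrivial. Hence the reductions of these coefficients span a $k(y)$-vector space of dimension bounded independently of $N$.

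Write $\Xi:=\overline\Delta\,\Pi=\sum\Xi_mt^m$. For fixed $m$ and large $N$, the monomial $t^m\tau^N(t^{m_0})$ is not in $I_{N+c}$. By the minimality of $m_0$, its coefficient in the reduction of $f^{(N)}$ is $\tau^N(\delta)\,\overline h_N(0,y)\,\Xi_m$. It follows that the $\Xi_m$ span a finite-dimensional $k(y)$-vector space. After increasing $s$, they all lie in $k(y^{1/p^s})$.

(ii) By Lemma \ref{l:degree}, the $\overline h_N$ have bounded degree in $y$. For fixed $m$ and large $N$, the product $\overline h_N(0,y)\,\Xi_m$ is a $t$-coefficient of $\overline\Delta\,\overline h_N$. So the degrees of the rational functions $\Xi_m$ are bounded above. Moreover, the least common denominator in $k[y^{1/p^s}]$ of any finite set of them divides some $\overline h_N(0,y)$, and so has bounded degree. Therefore the $\Xi_m$ span a finite-dimensional $k$-vector space.

Let $\Omega$ be the perfect closure of the fraction field of $k[[t]]$. We have shown that $\Xi$, and hence $\Pi$, belongs to the field $\Omega(y)^{\perf}$. In this field,
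\[
\Pi/\tau(\Pi)=\overline h/\overline h(0,y).
\]

(iii) Let $Z$ be mixed. It dominates $\Aff^d$, so some prime divisor of $\Aff^{d'}_\Omega$ lies over it. Let $w$ be the corresponding valuation of $\Omega(y)^{\perf}$. It is trivial on $k(y)^{\perf}$, because $Z$ dominates $\Aff^{d'}$. The orbit of $Z$ is infinite, so the valuations $w\circ\tau^i$ for $i\in\ZZ$ belong to distinct prime divisors of $\Aff^{d'}_\Omega$. Thus $w(\tau^i\Pi)=0$ for almost all $i$, and
\[
\sum_{i\in\ZZ}w(\tau^i\overline h)=\sum_{i\in\ZZ}\bigl(w(\tau^i\Pi)-w(\tau^{i+1}\Pi)\bigr)=0.
\]
Every term on the left is nonnegative. Hence $w(\overline h)=0$.
\end{proof}

\begin{secnumber}
\textit{Proof of Proposition \ref{p:poles}.}
For each of the finitely many $\overline h$, choose a nonzero coefficient of its expansion in $y$. Let $f\in k[t]$ be a suitable $p$-power of their product. Choose $x\in\overline k{}^d$ such that each $x_i$ has degree greater than $\deg f$ over $k(x_1,\dots,x_{i-1})$. Then $f$ is nonzero on the whole $\tau$-orbit of $x$. Enlarge $k$ so that $x$ is rational, and replace $\tau$ by the corresponding power $\tau^m$. This replaces $h$ by $h_m$, and now $\overline h(x,y)\neq0$.

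We move the origin to $x$. This changes the Frobenius lifts, but it does not affect the constructions of \ref{sss:hasse}. Indeed, $\cR$ is the ring of restricted power series, in the variables of weight zero, over the ramified Witt vectors of the perfect polynomial ring in the other variables. So $(\cR,\tau)$ does not depend on the coordinates $t$. The old and new embeddings $R\to\cR[1/p]$ are congruent modulo $\varpi$. The Taylor isomorphism of the convergent connection identifies the two base changes of $M$, compatibly with $\sigma$.

We may thus assume $\overline h(0,y)\neq0$. By this and Lemma \ref{l:mixed}, $\overline h$ vanishes on no member of $\mathcal Z$. Lemma \ref{l:regular} concludes the proof. \hfill\qed
\end{secnumber}

\subsection{Compactness of the Taylor coefficients}

\begin{secnumber}\label{sss:taylor}
Let $\cO_Y\subset\cS$ be the ring defined like $\cO$ from the variables $y$ alone. Let $\cT_N$ be the $\varpi$-adic completion of $\cO_Y[t^{1/p^\infty}]/I_N$, with $p$ inverted. We give it the supremum norm $|\cdot|_{(N)}$ of the coefficients. Taylor expansion in $t$ maps both $\cS[1/p]$ and $B[[t]]$ to $\cT_N$, and $\tau^N$ is an isometry from $\cT_0$ onto $\cT_N$.

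If a sequence in $\cS[1/p]$ has bounded degree, so does the family of all its Taylor coefficients. Indeed, modulo $\varpi^c$ an element of $\cS$ is $f(t)^{-1}$ times a finite sum $\sum f_m(y)t^m$ with $f_m\in\cO_Y$. Its degree in $y_j$ is the largest degree of the $f_m$, and its Taylor coefficients are $\OK$-linear combinations of the $f_m$.
\end{secnumber}

\begin{secnumber}
\textit{Proof of Proposition \ref{p:key}(c).}
Choose the origin as in Proposition \ref{p:poles}, and then form $P$ and $u$. We may assume $v\neq0$, so that $u_0\ne0$. By \eqref{eq:u}, we can regard $u$ as a column vector fixed by the Frobenius structure $\Phi\otimes{}^t\Gamma$ of the isocrystal $M\otimes_BP$. The slope projectors of $P$ are defined over $\cO_Y[1/p]$, so those of $M\otimes_BP$ are defined over $\cS[1/p]$. From now on $\Phi$ and $e_\mu$ refer to $M\otimes_BP$, with $\tau$ replaced by a power so that the slopes are integers.

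Put $w_\nu:=e_\nu u_0$, a vector over $\cS[1/p]$. We have $u=\Phi_N\tau^N(u)$, and $u\equiv u_0$ modulo $I_0$. Also $e_\nu\Phi_N=\Phi_N\tau^N(e_\nu)$. Therefore, over $\cT_N$,
\[
e_\nu u=e_\nu\Phi_N\,\tau^N(w_\nu),\qquad \tau^N(w_\nu)=\Phi_N^{-1}e_\nu\,u.
\]
Let $\mu$ be the least index with $|w_\mu|_{(0)}\neq0$. The first identity gives, over $\cT_N$,
\[
\varpi^{-\mu N}u=\sum_{\nu\ge\mu}\varpi^{(\nu-\mu)N}\bigl(\varpi^{-\nu N}e_\nu\Phi_N\bigr)\,\tau^N(w_\nu).
\]
By Lemma \ref{l:degree}, the right side is a sequence of bounded degree over $\cS[1/p]$. By \ref{sss:taylor}, the set of vectors over $B$
\[
\Sigma:=\{\varpi^{-\mu N}u_m:\ N\ge0,\ t^m\notin I_N\}
\]
is bounded, and has bounded degree modulo each power of $\varpi$. Its members have integer exponents and $k$ is finite, so $\Sigma$ is \emph{relatively compact}. It contains all the $\varpi^{-\mu N}u_0$, so $\mu\le0$.

By \eqref{eq:slopes}, the matrices $\varpi^{\mu N}\Phi_N^{-1}e_\mu$ are bounded. The second identity then gives
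\begin{equation}\label{eq:lower}
|\varpi^{-\mu N}u|_{(N)}\ge C^{-1}|w_\mu|_{(0)}>0.
\end{equation}

The map $c\mapsto cg$, from matrices over $B$ to $K[[y]]^r$, is injective. It is continuous for the topology of coefficientwise convergence on the target. So a sequence in $\Sigma$ tends to $0$ as soon as its image does. Since $v\in A[[y]]^r$, the series $u_mg=v_m$ tend to $0$ coefficientwise as $|m|\to\infty$. In particular they are coefficientwise bounded.

If $\mu<0$, it follows that $\varpi^{-\mu N}u_{m(N)}\to0$ for any choice of exponents with $t^{m(N)}\notin I_N$. This contradicts \eqref{eq:lower}. Hence $\mu=0$. Then $\Sigma$ contains every $u_m$, and so $u_m\to0$. This says that $u$ has entries in $R$. \hfill\qed
\end{secnumber}

\section{Tannakian form and counterexamples}\label{s:tannaka}

\subsection{The Tannakian groups}

\begin{secnumber}\label{sss:exact}
For every subgroup $\Lambda\subset\ZZ^n$ there is an exact sequence
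\begin{equation}\label{eq:exact}
1\to\pig(X,\Lambda)\to\pia(X,\Lambda)\to\Lambda^{\alg}\to1.
\end{equation}
When $\Lambda$ fixes the base point, this is a case of the general Tannakian statement \cite[Proposition 2.1.3]{KX}.

In general we use the criterion of \cite[Theorem A.1]{EHS}. Equivariant objects with trivial underlying isocrystal come from representations of $\Lambda$, and the maximal trivial subobject of an equivariant object is equivariant. It remains to see that each object of $\II(X,\Lambda)$ embeds in a $\Lambda$-equivariant one. Some $m\Lambda$ with $m\ge1$ fixes the base point, so the object embeds in an $m\Lambda$-equivariant one. That object is a direct summand of the sum of its translates over $\Lambda/m\Lambda$, which is $\Lambda$-equivariant. This argument also shows that $\II(X,m\Lambda)=\II(X,\Lambda)$ for all $m\ge1$.
\end{secnumber}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:main}(i).}
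Let $i\neq j$. In the overconvergent case, some $a\in\Lambda$ has $a_i\neq a_j$. In the convergent case, $\ell_i$ and $\ell_j$ are not positively proportional, so for some $a\in\Lambda$ exactly one of $a_i,a_j$ is positive. By Theorem \ref{t:split} and \ref{sss:split}, every object of $\II(X,\Lambda)$ is split.

The restriction of a $\Lambda$-equivariant object to the $i$-th slice is equivariant under a subgroup of finite index in $\Lambda_i$. Hence it lies in $\II(X_i,\Lambda_i)$. Conversely, pullback sends $\II(X_i,\Lambda_i)$ into $\II(X,\Lambda)$. So $\II(X,\Lambda)$ consists exactly of the representations of $\prod G_i$ which factor through $\prod\pig(X_i,\Lambda_i)$. This is the first isomorphism.

By \eqref{eq:exact} for $X$ and for the $X_i$, the second map is a morphism of extensions of $\Lambda^{\alg}$. It induces the first map on kernels, so it is an isomorphism too. \hfill\qed
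\end{secnumber}

\begin{cor}
Let $\sE$ be an overconvergent isocrystal on $X$ with $F^{a*}\sE\simeq\sE$, where the $a_i$ are distinct and nonzero. Then $\sE$ embeds in an overconvergent isocrystal carrying all $n$ commuting partial Frobenius structures.
\end{cor}

\begin{proof}
We have $\II(X_i,a_i\ZZ)=\II(X_i,\ZZ)$, so Theorem \ref{t:main}(i) gives $\II(X,\ZZ a)=\II(X,\ZZ^n)$. The embedding is provided by \ref{sss:exact}.
\end{proof}

\subsection{Groups which are not separating}

\begin{secnumber}
\textit{Proof of Theorem \ref{t:main}(ii).}
Suppose that the separation condition fails for the indices $i,j$, and let $t,y$ be the coordinates on $X_i,X_j$. We construct an isocrystal on $\Aff^2$ which is equivariant under the image of $\Lambda$ in $\ZZ^2$, is nontrivial, and is trivial on both axes. Its pullback to $X$ lies in $\II(X,\Lambda)$. It is not split, since a split object which is trivial on every slice through a point is trivial. So the first map of the theorem is not injective, and by \eqref{eq:exact} neither is the second.

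In the overconvergent case, the image of $\Lambda$ lies in $\ZZ(1,1)$. We take Dwork's rank one $F$-isocrystal attached to the cover $z^p-z=ty$. Its horizontal section is $\exp(\pi ty)$, where $\pi^{p-1}=-p$. This series equals $1$ on the axes and is not overconvergent.

In the convergent case, the image of $\Lambda$ lies in $\ZZ(a,b)$ for some integers $a,b>0$. Let $\tau(t,y)=(t^{q^a},y^{q^b})$ and $R=K\langle t,y\rangle$, and put
\[
f:=\sum_{N\ge0}t^{q^{aN}}y^{q^{bN}},\qquad\text{so that }\tau(f)=f-ty.
\]
Both exponents tend to $0$ $p$-adically. Hence every divided derivative of $f$ of positive order lies in $\OK\langle t,y\rangle$. Define a connection on $Re_0\oplus Re_1$ by $\nabla e_0=0$ and $\nabla e_1=e_0\,df$. By the preceding bound it is convergent. The rule $e_0\mapsto e_0$, $e_1\mapsto e_1-ty\,e_0$ is a horizontal $\tau$-structure on it. It is trivial on the axes, where $f$ vanishes. It is nontrivial, because $f\notin R$. \hfill\qed
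\end{secnumber}

\end{document}
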